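\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bW}{\overline{W}}

\title{Two cases of Erd\H{o}s' clique problem without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How few $k$-cliques can an $n$-vertex graph have if it contains no independent set of size $l$? For $(k,l)=(4,3)$ and $(3,4)$ and large $n$, this question of Erd\H{o}s was answered by Das, Huang, Ma, Naves and Sudakov, and independently by Pikhurko and Vaughan, using flag algebra certificates found by computer.

We give short counting proofs of both results, including the exact minima and the description of the extremal graphs. The main tools are inclusion-exclusion and the Motzkin--Straus inequality.
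\end{abstract}

\section{Introduction}

In complementary form, Tur\'an's theorem \cite{turan} says that among $n$-vertex graphs with no independent set of size $l$, the union of $l-1$ disjoint cliques of nearly equal sizes has the fewest edges. In 1962 Erd\H{o}s \cite{erdos} proposed counting larger cliques. Let $f(n,k,l)$ be the least number of $k$-cliques in an $n$-vertex graph with no independent set of size $l$. Erd\H{o}s conjectured that the same construction attains $f(n,k,l)$, as it does for $k=l=3$ and large $n$ by results of Goodman \cite{goodman} and Lorden \cite{lorden}.

Nikiforov \cite{nik1} found that for $(k,l)=(4,3)$ one does better with a \emph{blow-up} of $C_5$, that is, five cyclically arranged cliques with all edges between consecutive ones. He later showed \cite{nik2} that this example is asymptotically best among nearly regular graphs. Das, Huang, Ma, Naves and Sudakov \cite{dhmns} then settled the cases $(4,3)$ and $(3,4)$ for large $n$. Pikhurko and Vaughan \cite{pv} independently settled these and several other cases; see \cite{bp,pst} for later developments.

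To our knowledge, all previous proofs for these two cases use Razborov's flag algebras \cite{raz} and semi-definite programming. The certificates in \cite{pv} are verified by computer. Those in \cite{dhmns} can be checked by hand, by expanding five squares over $14$ five-vertex graphs in one case, and eleven squares over $29$ such graphs in the other. A separate analysis of exceptional vertices then leads to the exact results.

\subsection{Our results}

We give elementary proofs of the two main theorems of \cite{dhmns}.

\begin{thm}\label{thm43}
We have $f(n,4,3)=\frac{3}{25}\binom n4+O(n^3)$. For large $n$ the extremal graph is unique up to isomorphism, and is a blow-up of $C_5$ whose parts have size $n/5+O(1)$.
\end{thm}

\noindent The exact part sizes are given in Lemma \ref{opt}.

\begin{thm}\label{thm34}
For large $n$,
\[
f(n,3,4)=\binom{\lfloor n/3\rfloor}{3}+\binom{\lfloor (n+1)/3\rfloor}{3}+\binom{\lfloor (n+2)/3\rfloor}{3},
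\]
and the vertex set of every extremal graph splits into three cliques whose sizes differ by at most one.
\end{thm}

Our proof of Theorem \ref{thm43} starts from the inequality that Nikiforov \cite{nik2} used for nearly regular graphs. The new step is to apply the Motzkin--Straus inequality to the positive and negative parts of the deviation of the degrees, which removes the regularity assumption. For Theorem \ref{thm34}, we observe that a one-line count gives the asymptotic bound apart from an error term, which counts induced copies of $K_{1,3}$. We then bound this term using the fact that all vertices of an extremal graph lie in about the same number of triangles.

As in \cite{dhmns}, we recover the structure from the degrees. However, we determine the asymptotic degree of \emph{every} vertex first, so no exceptional vertices have to be repaired.

\subsection{Notation and organization}

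From now on we work in the complement. Thus $H$ is a $K_l$-free graph on a set $V$ of $n$ vertices, $i_k(H)$ is its number of independent $k$-sets, and $H$ is \emph{extremal} if $i_k(H)=f(n,k,l)$. We write $N(v)$ for the neighborhood of $v$ in $H$. Let $W(u,v)$ be $1$ if $uv$ is an edge and $0$ otherwise, and let $\bW=1-W$. In particular $\bW(v,v)=1$. For real $s$, put $s_+=\max(s,0)$ and $s_-=\max(-s,0)$. Asymptotic notation refers to $n\to\infty$, and is uniform over all graphs and vertices under consideration.

Section \ref{tools} collects some standard tools. Theorems \ref{thm43} and \ref{thm34} are proved in Sections \ref{sec43} and \ref{sec34}, which are independent of each other. Section \ref{conc} has some closing remarks, and the part sizes for Theorem \ref{thm43} are computed in Appendix \ref{app}.

\section{Densities and symmetrization}\label{tools}

Let $\mu$ be a probability measure on $V$, uniform unless stated otherwise. In all probabilities and expectations, vertices are sampled independently from $\mu$, so they may coincide. A subscript on $\E$ shows which vertices are being sampled. Put $d(v)=\mu(N(v))$.

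Let $\lambda_k$ be the probability that $k$ random vertices span no edge, and let $\lambda_k(v)$ be the probability that $v$ and $k-1$ random vertices span no edge. Then $\lambda_k=\E_v\lambda_k(v)$. If $\mu$ is uniform and $i_k(v)$ counts the independent $k$-sets containing $v$, then
\[
\lambda_k=\frac{k!\,i_k(H)}{n^k}+O(1/n),\qquad \lambda_k(v)=\frac{(k-1)!\,i_k(v)}{n^{k-1}}+O(1/n).
\]

As an example, let $t$ be the probability that three random vertices form a triangle. Expanding $(1-W(a,b))(1-W(b,c))(1-W(c,a))$ gives Goodman's identity \cite{goodman}
\begin{equation}\label{good}
\lambda_3=\E[1-3d+3d^2]-t.
\end{equation}
When $t=0$ this reads $\lambda_3=\frac14+3\,\E(d-\frac12)^2$, which solves the $(3,3)$-problem asymptotically. We shall aim for bounds of the same shape, with the help of the weighted form of Tur\'an's theorem.

\begin{thm}[Motzkin and Straus \cite{ms}]\label{ms}
If $\phi:V\to[0,\infty)$ and the support of $\phi$ spans no $K_{r+1}$, then $\E[W(u,v)\phi(u)\phi(v)]\le(1-\frac1r)(\E\phi)^2$.
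\end{thm}

We also need a familiar consequence of Zykov's symmetrization \cite{zykov}.

\begin{lemma}\label{sym}
If $H$ is extremal, then $\lambda_k(v)=\lambda_k+O(1/n)$ for every vertex $v$.
\end{lemma}

\begin{proof}
Given distinct vertices $u$ and $v$, replace $u$ by a copy of $v$ that is not adjacent to $v$. The graph stays $K_l$-free. It loses $i_k(u)$ independent $k$-sets and gains at most $i_k(v)+n^{k-2}$. Hence $i_k(u)\le i_k(v)+n^{k-2}$ for all $u$ and $v$.
\end{proof}

\section{The $(4,3)$-problem}\label{sec43}

In this section $H$ is triangle-free. Let $P(n_1,\dots,n_5)$ be the graph with vertex classes $V_i$ of sizes $n_i$, indexed modulo $5$, whose edges are all pairs between consecutive classes. Since $C_5$ is self-complementary, these graphs are exactly the complements of blow-ups of $C_5$. Taking nearly equal classes shows that an extremal graph satisfies
\begin{equation}\label{up43}
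\lambda_4\le 5\left((\tfrac25)^4-(\tfrac15)^4\right)+O(1/n)=\tfrac3{25}+O(1/n).
\end{equation}

\subsection{The asymptotic result}

\begin{prop}\label{main43}
Let $H$ be triangle-free, and let $\mu$ be any probability measure on $V$ for which $\lambda_4\le\frac18$. Then
\[
\lambda_4\ge\tfrac3{25}+\tfrac1{10}\,\E\left(d-\tfrac25\right)^2.
\]
\end{prop}

\begin{proof}
Sample $v_1,\dots,v_4$, write $W_{ij}=W(v_i,v_j)$, and put
\[
e=\E d,\qquad p=\E[W_{12}W_{23}W_{34}]=\E[W(u,v)d(u)d(v)],\qquad c=\E[W_{12}W_{23}W_{34}W_{41}].
\]
In the next two expansions, all terms containing a triangle vanish:
\begin{align*}
\lambda_4&=\E\prod_{i<j}(1-W_{ij})=1-6e+12\,\E d^2+3e^2-4\,\E d^3-12p+3c,\\
0&\le\E\big[W_{12}W_{34}(1-W_{13})(1-W_{14})(1-W_{23})(1-W_{24})\big]=e^2-4p+2c.
\end{align*}
Eliminating $c$ gives a density form of Nikiforov's inequality \cite{nik2},
\begin{equation}\label{nik}
\lambda_4\ge 1-6e+\tfrac32e^2+12\,\E d^2-4\,\E d^3-6p.
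\end{equation}

Let $h=d-\frac25$, $m_j=\E h^j$ and $Q=\E[W(u,v)h(u)h(v)]$. Then
\begin{align*}
e&=\tfrac25+m_1, & \E d^3&=\tfrac8{125}+\tfrac{12}{25}m_1+\tfrac65m_2+m_3,\\
\E d^2&=\tfrac4{25}+\tfrac45m_1+m_2, & p&=\tfrac8{125}+\tfrac{12}{25}m_1+\tfrac45m_2+Q,
\end{align*}
so \eqref{nik} becomes
\[
\lambda_4\ge\tfrac3{25}+\tfrac32m_1^2+\tfrac{12}5m_2-4m_3-6Q.
\]
We have $h(u)h(v)\le h_+(u)h_+(v)+h_-(u)h_-(v)$. Theorem \ref{ms} with $r=2$ therefore gives
\[
Q\le\tfrac12(\E h_+)^2+\tfrac12(\E h_-)^2=\tfrac14\left(m_1^2+(\E|h|)^2\right)\le\tfrac14(m_1^2+m_2).
\]
Consequently
\begin{equation}\label{cubic}
\lambda_4\ge\tfrac3{25}+\E\left[h^2\left(\tfrac9{10}-4h\right)\right].
\end{equation}
Every neighborhood is independent, so $d(v)^4\le\lambda_4\le\frac18<(\frac35)^4$ for all $v$. Thus $h<\frac15$, and the proposition follows.
\end{proof}

Because $\mu$ is arbitrary, we can test a single vertex by giving it extra weight.

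\begin{cor}\label{deg43}
If $H$ is extremal, then $\lambda_4=\frac3{25}+O(1/n)$, and every vertex has degree $\frac25n+o(n)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{up43} and Proposition \ref{main43}. Fix $v$ and let $\varepsilon=n^{-1/2}$. Let $\mu'$ pick $v$ with probability $\varepsilon$, and a uniform vertex otherwise. Among four samples, the first option is used more than once with probability at most $6\varepsilon^2$. So, by Lemma \ref{sym}, the density $\lambda_4'$ with respect to $\mu'$ satisfies
\[
\lambda_4'\le\max\{\lambda_4,\lambda_4(v)\}+6\varepsilon^2\le\tfrac3{25}+O(1/n).
\]
Since $\mu'(N(v))=(1-\varepsilon)d(v)$, Proposition \ref{main43} gives $\varepsilon\left((1-\varepsilon)d(v)-\frac25\right)^2=O(1/n)$. Hence $d(v)=\frac25+O(n^{-1/4})$.
\end{proof}

\subsection{The stability analysis}

H\"aggkvist \cite{hagg} proved that triangle-free graphs of minimum degree above $3n/8$ are homomorphic to $C_5$. We need only an easy case of this, so we include the standard argument.

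\begin{prop}\label{struct43}
If $H$ is extremal and $n$ is large, then $H=P(n_1,\dots,n_5)$ with $n_i=n/5+o(n)$.
\end{prop}

\begin{proof}
Add edges to $H$ to obtain a maximal triangle-free graph $H'$. It is also extremal, so all its degrees are $\frac25n+o(n)$. We work in $H'$ until the last paragraph. If $H'$ were bipartite, it would be complete bipartite and have a vertex of degree at least $n/2$. So it has an odd cycle. A shortest one has length five, since on a longer induced cycle two vertices three steps apart have a common neighbor by maximality, which yields a $5$-cycle.

Fix a $5$-cycle $v_1\dots v_5$. Every vertex has at most two neighbors on it, and those with exactly two form the disjoint sets $U_i=N(v_{i-1})\cap N(v_{i+1})$. The degrees of the $v_i$ sum to $2n+o(n)$, so these sets cover all but $o(n)$ vertices. Therefore $U_{i-1}\cup U_{i+1}\subseteq N(v_i)$ is an independent set of size $\frac25n+o(n)$ for each $i$, which gives $|U_i|=n/5+o(n)$. A vertex of $U_i$ has no neighbor in $U_{i-2}\cup U_i\cup U_{i+2}$, so it is adjacent to all but $o(n)$ vertices of $U_{i-1}\cup U_{i+1}$.

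Now take any vertex $u$. By its degree, it has at least $n/30$ neighbors in each of two of the sets $U_j$. As there are no triangles, having a neighbor in $U_j$ leaves $u$ only $o(n)$ neighbors in $U_{j-1}\cup U_{j+1}$. So the two sets are $U_{i-1}$ and $U_{i+1}$ for some $i$, and $u$ has $o(n)$ neighbors elsewhere. Hence $u$ is adjacent to all but $o(n)$ vertices of $U_{i-1}\cup U_{i+1}$, and we place it in $V_i$. This partitions $V$, with $U_i\subseteq V_i$. Any two vertices of $V_{i-1}\cup V_{i+1}$ have a common neighbor in $U_i$, so they are not adjacent.

Thus $H\subseteq H'\subseteq P$, where $P=P(|V_1|,\dots,|V_5|)$. If $H$ missed an edge of $P$, say between $V_1$ and $V_2$, then its ends and two vertices of $V_4$ would be independent in $H$ but not in $P$. This would give $i_4(H)>i_4(P)$, so $H=P$.
\end{proof}

The class sizes are determined by the following lemma, proved in Appendix \ref{app}.

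\begin{lemma}\label{opt}
Let $n$ be large and let $P(n_1,\dots,n_5)$ be extremal, with $n_i=n/5+o(n)$. Then, after a rotation of the indices,
\[
n_i=n-D^*_{i+2}-D^*_{i+3},\qquad\text{where } D^*_j=\left\lfloor\frac{2n+j-1}{5}\right\rfloor\text{ for }1\le j\le5.
\]
\end{lemma}

Corollary \ref{deg43}, Proposition \ref{struct43} and Lemma \ref{opt} together prove Theorem \ref{thm43}.

\section{The $(3,4)$-problem}\label{sec34}

In this section $H$ is $K_4$-free. The balanced complete tripartite graph shows that an extremal graph has $\lambda_3\le\frac19+O(1/n)$. We now put
\[
x(v)=1-d(v),\qquad h(v)=x(v)-\tfrac13=\tfrac23-d(v).
\]
Let $z(w)$ be the probability that three random vertices form a triangle containing no neighbor of $w$, and let $Z=\E z$. In the complement of $H$, such a triangle and $w$ induce a $K_{1,3}$.

\subsection{The asymptotic result}

Our first lemma would give the desired bound if $Z$ were zero.

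\begin{lemma}\label{lower}
$\lambda_3+Z\ge\frac19+\E\left[h^2\left(\frac32+\frac34h\right)\right]$.
\end{lemma}

\begin{proof}
No vertex $w$ is adjacent to all three vertices of a triangle $abc$. So either $w$ is adjacent to none of them, or there is exactly one ordered pair among $(a,b),(b,c),(c,a)$ such that $w$ is adjacent to the first member but not the second. With $m(a,b)=\mu(N(a)\cap N(b))$, this gives
\[
t=Z+3\,\E\big[W(a,b)\,m(a,b)\,(d(a)-m(a,b))\big]\le Z+\tfrac34\,\E\big[W(a,b)d(a)^2\big]=Z+\tfrac34\,\E d^3.
\]
By \eqref{good}, $\lambda_3+Z\ge\E[1-3d+3d^2-\frac34d^3]$. Now substitute $d=\frac23-h$.
\end{proof}

To bound $Z$ we need to count triangles with a pendant edge.

\begin{lemma}\label{paw}
Let $S\subseteq V$. Let $y$ be the probability that $a,b\in S$ and $ab$ is an edge. Let $\pi$ be the probability that $a,b,c,u\in S$, $abc$ is a triangle and $au$ is an edge. Then $3\pi\le y^2$.
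\end{lemma}

\begin{proof}
We may assume $y>0$. Consider the event that $a,b,c,u\in S$, that $u$ and $b$ are not adjacent, and that $a,c\in N(u)\cap N(b)$. Split its probability as $\alpha+\beta$, where $\alpha$ is the part in which $ac$ is an edge. Since $S\cap N(u)\cap N(b)$ spans no triangle, Theorem \ref{ms} gives $\alpha\le\beta$.

Now condition only on $au$ and $bc$ being edges inside $S$. At most three of the four cross pairs $ab,ac,ub,uc$ are edges. Let $A$ be the event that exactly three are, and $B$ the event that the cross edges are exactly $ab,uc$ or exactly $ac,ub$. By symmetry $\PP(A)=4\alpha/y^2$ and $\PP(B)=2\beta/y^2$. Thus $\PP(B)\ge\frac12\PP(A)$, and as the events are disjoint, $\PP(A)\le\frac23$.

Let $X$ count those of $a,u,b,c$ that are adjacent to both ends of the other edge. Then $X=2$ on $A$, $X=0$ on $B$, and $X\le1$ otherwise. Hence
\[
4\pi/y^2=\E X\le1+\PP(A)-\PP(B)\le1+\tfrac12\PP(A)\le\tfrac43.\qedhere
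\]
\end{proof}

\begin{lemma}\label{upper}
Let $\eta\ge0$, and suppose that $\lambda_3(v)\ge\frac19-\eta$ and $x(v)\le\frac35$ for all $v$. Then
\[
Z\le\E\left[h^2\left(\tfrac{25}{18}+\tfrac34h\right)\right]+\tfrac45\eta.
\]
\end{lemma}

\begin{proof}
Fix $w$ and let $S=V\setminus N(w)$, a set of measure $x=x(w)>0$. For this set, the quantity $y$ of Lemma \ref{paw} equals $x^2-\lambda_3(w)$. Put $g_w(a)=\mu(N(a)\cap S)$.

Let $abc$ be a triangle in $S$. Every vertex outside $S$ has at most two neighbors in it, so $\sum_{v\in\{a,b,c\}}(d(v)-g_w(v))\le2(1-x)$. Equivalently,
\[
2x\le\sum_{v\in\{a,b,c\}}\big(g_w(v)+h(v)\big).
\]
Sum this over all ordered triangles in $S$ and divide by $n^3$. The left side becomes $2x\,z(w)$. The terms $g_w(v)$ contribute $3\pi\le y^2$, by Lemma \ref{paw}. To handle the terms $h(v)\le h_+(v)$, note that $N(a)\cap S$ spans no triangle. By Theorem \ref{ms}, a fixed $a\in S$ therefore forms a triangle in $S$ with two random vertices with probability at most $\frac12g_w(a)^2\le\frac12x\,g_w(a)$. Dividing by $2x$, we obtain
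\begin{equation}\label{zw}
z(w)\le\frac{y^2}{2x}+\frac34\,\E_a\big[\bW(w,a)\,g_w(a)\,h_+(a)\big].
\end{equation}

We bound the two terms in turn. For the first, we have $0\le y\le x^2$ and $y-\eta\le x^2-\frac19=h(w)(x+\frac13)$. Also $(x+\frac13)^2\le\frac{16}9x$ for $\frac13\le x\le1$. Hence
\begin{equation}\label{first}
\frac{y^2}{2x}\le\frac{(y-\eta)_+^2+2\eta y}{2x}\le\tfrac89h_+(w)^2+\tfrac35\eta.
\end{equation}

For the second, we fix $a$ and average over $w$. Since $g_w(a)=x(w)-\E_b[\bW(w,b)\bW(a,b)]$,
\[
\E_w\big[\bW(w,a)g_w(a)\big]=\E_w\big[\bW(w,a)x(w)\big]-\lambda_3(a)\le\tfrac13h(a)+\E_w\big[\bW(w,a)h_+(w)\big]+\eta.
\]
Multiply by $\frac34h_+(a)$, average over $a$, and use $2h_+(a)h_+(w)\le h_+(a)^2+h_+(w)^2$. This shows that the mean of the second term of \eqref{zw} is at most
\begin{equation}\label{second}
\tfrac34\,\E\left[h_+^2\left(\tfrac13+x\right)\right]+\tfrac34\eta\,\E h_+\le\E\left[h_+^2\left(\tfrac12+\tfrac34h\right)\right]+\tfrac15\eta,
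\end{equation}
where we used $h\le\frac4{15}$. Adding \eqref{second} to the mean of \eqref{first} proves the lemma with $h_+^2$ in place of $h^2$. This suffices, since $\frac{25}{18}+\frac34h>0$.
\end{proof}

\begin{cor}\label{var34}
If $H$ is extremal, then $\lambda_3=\frac19+O(1/n)$ and $\E h^2=O(1/n)$.
\end{cor}

\begin{proof}
Theorem \ref{ms} with $r=3$, applied to the indicator of $V\setminus N(v)$, gives $\lambda_3(v)\ge\frac13x(v)^2$. By Lemma \ref{sym}, $\lambda_3(v)\le\frac19+O(1/n)$, so $x(v)\le\frac35$ for large $n$. Put $\eta=\frac19-\lambda_3+C/n$. If $C$ is a large enough absolute constant, then $\eta\ge0$, and Lemma \ref{sym} gives $\lambda_3(v)\ge\frac19-\eta$ for all $v$. Lemmas \ref{lower} and \ref{upper} now yield $\lambda_3-\frac19\ge\frac19\E h^2-\frac45\eta$, that is,
\[
\tfrac19\,\E h^2+\tfrac15\eta\le C/n.\qedhere
\]
\end{proof}

\subsection{The stability analysis}

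Following \cite{dhmns}, we pass from degrees to structure by a classical theorem.

\begin{thm}[Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}]\label{aes}
Every $n$-vertex $K_4$-free graph with minimum degree greater than $5n/8$ is tripartite.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm34}]
Let $H$ be extremal and fix $v$. Let $t(v)$ be the probability that $v$ and two random vertices form a triangle. Theorem \ref{ms} gives $t(v)\le\frac12d(v)^2$, and Corollary \ref{var34} gives $\E|d-\frac23|=o(1)$. Expanding as in \eqref{good}, but with $v$ fixed, we find
\begin{align*}
\lambda_3(v)&=(1-d(v))^2-\E d+2\,\E_a[W(v,a)d(a)]-t(v)\\
&\ge(1-d(v))^2-\tfrac23+\tfrac43d(v)-\tfrac12d(v)^2-o(1)\\
&=\tfrac19+\tfrac12\left(d(v)-\tfrac23\right)^2-o(1).
\end{align*}
Since $\lambda_3(v)\le\frac19+o(1)$ by Lemma \ref{sym}, every vertex has degree $\frac23n+o(n)$.

By Theorem \ref{aes}, for large $n$ the graph $H$ is tripartite, say with classes of sizes $n_1\ge n_2\ge n_3$. Hence $i_3(H)\ge\sum_i\binom{n_i}3$. If $n_1\ge n_3+2$, the complete tripartite graph with class sizes $n_1-1,n_2,n_3+1$ has fewer independent triples than $H$, because $\binom{n_3}2<\binom{n_1-1}2$. So $n_1\le n_3+1$. The complete tripartite graph on the classes of $H$ then shows that $f(n,3,4)=\sum_i\binom{n_i}{3}$, and in the complement of $H$ these classes are the required cliques.
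\end{proof}

\section{Concluding remarks}\label{conc}

The two lower bounds differ in scope. Inequality \eqref{cubic} holds for every weighted triangle-free graph, and it is tight for both $C_5$ and $K_2$ with uniform weights. Lemma \ref{upper}, in contrast, is useful only when no vertex lies in too few independent triples, which is why we apply it to an extremal graph.

Flag algebras also solve the $(3,l)$-problem for $5\le l\le7$ and the $(k,3)$-problem for $5\le k\le8$ \cite{bp,pv}. Our arguments do not cover these cases. It would be interesting to find counting proofs for $(3,5)$ and $(5,3)$, where the optimal constructions are again disjoint cliques and blow-ups of $C_5$.

\appendix

\section{The integer optimization}\label{app}

As in \cite{dhmns}, we take the sizes of the maximal independent sets as variables. A single Taylor expansion then reduces the problem to minimizing a sum of squares of integers.

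\begin{proof}[Proof of Lemma \ref{opt}]
Put $D_i=n_{i-1}+n_{i+1}$. This is a bijection from integer vectors $(n_i)$ with sum $n$ to integer vectors $(D_i)$ with sum $2n$, with inverse $n_i=n-D_{i+2}-D_{i+3}$. An independent $4$-set of $P=P(n_1,\dots,n_5)$ lies in exactly one of the sets $V_{i-1}\cup V_{i+1}$, unless it is inside a single class, in which case it lies in two. Therefore
\[
i_4(P)=\sum_i\binom{D_i}4-\sum_i\binom{n-D_i-D_{i+1}}4.
\]
Write $D_i=\frac25n+\beta_i$, so that $\sum_i\beta_i=0$ and $\beta_i=o(n)$, and let
\[
\Phi(D)=\sum_i(D_i-D_{i+1})^2=4\sum_i\beta_i^2-\sum_i(\beta_i+\beta_{i+1})^2.
\]
Since $\sum_i\beta_i=0$, we have $\sum_i\beta_i^2=O(\Phi(D))$. Expand the polynomial $\binom s4$, whose second derivative is $s^2/2+O(s)$, about $s=\frac25n$ and $s=\frac15n$. The linear terms sum to zero, leaving
\[
i_4(P)=c_n+\frac{n^2}{100}\,\Phi(D)+o(n^2)\sum_i\beta_i^2=c_n+(1+o(1))\frac{n^2}{100}\,\Phi(D),
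\]
where $c_n$ depends only on $n$.

The vector $D^*$ has sum $2n$ and $\Phi(D^*)\le2$. As $P$ is extremal and $\Phi$ takes integer values, $\Phi(D)\le2$ for large $n$. The five differences $D_i-D_{i+1}$ sum to zero, so either they all vanish, or they consist of $1$, $-1$ and three zeros. After a rotation we thus have $D_1\le\dots\le D_5\le D_1+1$. Together with $\sum_iD_i=2n$, this forces $D=D^*$.
\end{proof}

\end{document}
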